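\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Angular polyspectra from the North Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Marinucci and Peccati which
expresses the moments and cumulants, of any order, of the harmonic
coefficients of an isotropic field on $S^{2}$ through convolutions of
Clebsch-Gordan coefficients. The idea is to leave one point of the correlation
function free and to move it to the North Pole. The proof uses no integration
over $SO(3)$, no irreducibility or Schur's lemma, and no value of any
Clebsch-Gordan coefficient. We also determine when the reduced polyspectra are
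real.

\medskip
\textbf{AMS Classification.} 60G60; 33C55; 20C35
\end{abstract}

\section{Introduction}

Invariance under rotations places strong constraints on the moments of a random
field on the sphere. At second order, it forces the harmonic coefficients to be
uncorrelated. At orders three and four it leads to the reduced bispectrum and
trispectrum, which are standard tools in the search for non-Gaussianity in the
Cosmic Microwave Background; see \cite{Hu} and \cite{MPbook}. The general case
is the main result of Marinucci and Peccati \cite[Theorem 12]{MP}: moments and
cumulants of every order are linear combinations of convolutions of
Clebsch-Gordan coefficients, with weights (the \textsl{reduced polyspectra})
that do not depend on the azimuthal indices. The purpose of this note is to
prove that theorem with fewer tools.

The earlier arguments known to us are of two kinds. The first projects onto the
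invariant tensors. In \cite{MP} one establishes the invariance in law of the
harmonic coefficients, averages an $n$-fold tensor product of Wigner matrices
over $SO(3)$, diagonalizes the average by Peter-Weyl orthogonality, and inserts
the values of the coefficients $C_{lml'm'}^{00}$. Averages over the group, or
the projection onto total angular momentum zero, also underlie \cite{Terdik},
\cite{Mitsou} and \cite{CS}. The second kind appeals to Schur's lemma, or to
the Wigner-Eckart theorem; see \cite{DiLillo} for order two and \cite{DJK} for
order three. This extends to every order and is short, but only once it is
granted that the Wigner matrices are irreducible and pairwise inequivalent.

Here we integrate the $n$-point function in only $n-1$ of its variables. The
result splits into functions of a single point which rotate like spherical
harmonics. Such a function is determined by its value at the North Pole, and is
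therefore a multiple of a vector of spherical harmonics. Integrating in the
last variable gives the theorem, including its sign and its selection rule.
Apart from Fubini's theorem and the basic properties of spherical harmonics,
the only input is the identity that defines the Clebsch-Gordan coefficients of
two factors, which is needed to state the result. Moments and cumulants are
covered by the same computation, and all sums are finite.

The ingredients are classical. The observation about the pole (Lemma
\ref{L:pole}) is a special case of Frobenius reciprocity, and is the mechanism
behind the addition theorem and the Funk-Hecke formula. The closest earlier use
that we know is in \cite[Section 4.2]{Weiler}, where the same fact is combined
with one Clebsch-Gordan decomposition to classify equivariant convolution
kernels; see also \cite{Garbarz}. Rotating a point to the pole is used in
\cite{Terdik} to compute covariances, and the functions in Lemma
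\ref{L:product} are the conjugates of the usual multipolar harmonics
\cite[Chapter 5]{VMK}. Our contribution is to apply these facts to the
partially integrated correlation function, where they replace the representation
theory of the earlier proofs.

The plan is as follows. Section \ref{S:setting} describes the probabilistic
setting, and Section \ref{S:prelim} lists the classical facts that we use.
Section \ref{S:poly} contains the theorem and its proof. Section
\ref{S:further}, which is not needed for that proof, examines a remark in
\cite{MP} according to which the reduced polyspectra are real. We prove this
when the sum of the multipoles is even, and show that it can fail when the sum
is odd.

\section{General setting \label{S:setting}}

Throughout, $T=\{T(x):x\in S^{2}\}$ is a real, centered random field, jointly
measurable in $(\omega ,x)$, as is implicit whenever its paths are integrated.
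It is \textsl{strongly isotropic} if $T(g\,\cdot )$ and $T$ have the same
finite-dimensional distributions for every $g\in SO(3)$. We write $dx$ for
surface measure on $S^{2}$, or on a product of copies of $S^{2}$, and $N$ for
the North Pole. Rotations act on $x=(x_{1},\dots ,x_{k})$ by
$gx=(gx_{1},\dots ,gx_{k})$. With $Y_{lm}$ the standard spherical harmonics,
the harmonic coefficients of $T$ are
\begin{equation*}
a_{lm}=\int_{S^{2}}T(x)Z_{lm}(x)\,dx,\qquad \text{where }Z_{lm}:=\overline{Y_{lm}}.
\end{equation*}
The joint cumulant of real or complex random variables is
\begin{equation}
\mathrm{Cum}\{X_{1},\dots ,X_{n}\}=\sum_{\pi }(-1)^{|\pi |-1}(|\pi
|-1)!\prod_{b\in \pi }E\prod_{i\in b}X_{i},  \label{cum}
\end{equation}
where $\pi $ runs over the partitions of $\{1,\dots ,n\}$ and $|\pi |$ is the
number of blocks.

Let $T$ be strongly isotropic with $E|T(N)|^{n}<\infty $, and let $K$ be either
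of the functions
\begin{equation}
K(x)=E\,T(x_{1})\cdots T(x_{n})\qquad \text{or}\qquad K(x)=\mathrm{Cum}
\{T(x_{1}),\dots ,T(x_{n})\}.  \label{K}
\end{equation}
By isotropy and H\"{o}lder's inequality, $E\prod_{i\in b}|T(x_{i})|\leq
E|T(N)|^{|b|}$ for every block $b$. Hence $K$ is bounded and measurable, and
$K(gx)=K(x)$ for all $g$ and all $x$. Fubini's theorem, applied to each block
in the case of (\ref{cum}), shows that
\begin{equation}
\widehat{K}_{m_{1}\dots m_{n}}:=\int_{(S^{2})^{n}}K(x)\prod_{i=1}^{n}
Z_{l_{i}m_{i}}(x_{i})\,dx  \label{Khat}
\end{equation}
equals $E\,a_{l_{1}m_{1}}\cdots a_{l_{n}m_{n}}$ in the first case, and
$\mathrm{Cum}\{a_{l_{1}m_{1}},\dots ,a_{l_{n}m_{n}}\}$ in the second. No more
probability is needed for the theorem.

\section{Preliminary material \label{S:prelim}}

\subsection{Spherical harmonics and rotations}

We follow the conventions of \cite[Chapters 4, 5 and 8]{VMK}. In spherical
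coordinates, $Y_{lm}(\theta ,\varphi )$ is a real function of $\theta $ times
$e^{im\varphi }$, and $Y_{l0}(N)\neq 0$. The $Y_{lm}$ are orthonormal and
satisfy $\overline{Y_{lm}}=(-1)^{m}Y_{l,-m}$, so that
\begin{equation}
\int_{S^{2}}Z_{LM}(y)Z_{lm}(y)\,dy=(-1)^{m}\delta _{L}^{l}\delta _{M}^{-m}.
\label{orth}
\end{equation}
Let $Z_{l}$ be the column vector $(Z_{lm})_{m=-l,\dots ,l}$. The harmonics of
degree $l$ span a rotation-invariant space, and the \textsl{Wigner matrix}
$D^{l}(g)$ is the unitary matrix defined by
\begin{equation}
Z_{l}(gx)=D^{l}(g)Z_{l}(x),\qquad x\in S^{2}.  \label{D}
\end{equation}
In particular, the rotation $R_{\alpha }:\varphi \mapsto \varphi +\alpha $
about the polar axis has $D^{l}(R_{\alpha })=\mathrm{diag}(e^{-im\alpha })$.

\subsection{The Clebsch-Gordan matrices}

The \textsl{Clebsch-Gordan coefficients} $C_{lml'm'}^{\lambda \mu }$ are the
entries of the standard real orthogonal matrix $C_{ll'}$, with rows $(m,m')$
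and columns $(\lambda ,\mu )$, for which
\begin{equation}
D^{l}(g)\otimes D^{l'}(g)=C_{ll'}\Big( \bigoplus_{\lambda
=|l-l'|}^{l+l'}D^{\lambda }(g)\Big) C_{ll'}^{\ast },\qquad g\in SO(3).
\label{CG}
\end{equation}
They are taken to be zero when an index is out of range.

Given $l_{1},l_{2},\dots $, put $\lambda _{0}=l_{1}$ and call a string of
integers $(\lambda _{1},\dots ,\lambda _{j})$ \textsl{admissible} if
\begin{equation*}
|\lambda _{i-1}-l_{i+1}|\leq \lambda _{i}\leq \lambda _{i-1}+l_{i+1},\qquad
i=1,\dots ,j.
\end{equation*}
Sums over strings always run over the admissible ones. For $k\geq 2$, the
\textsl{convolutions} of Clebsch-Gordan coefficients are
\begin{equation}
C_{l_{1}m_{1}\dots l_{k}m_{k}}^{\lambda _{1}\dots \lambda _{k-1};\mu
}:=\sum_{\mu _{1},\dots ,\mu _{k-2}}C_{l_{1}m_{1}l_{2}m_{2}}^{\lambda _{1}\mu
_{1}}C_{\lambda _{1}\mu _{1}l_{3}m_{3}}^{\lambda _{2}\mu _{2}}\cdots
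C_{\lambda _{k-2}\mu _{k-2}l_{k}m_{k}}^{\lambda _{k-1}\mu },  \label{conv}
\end{equation}
which for $k=2$ means the single coefficient
$C_{l_{1}m_{1}l_{2}m_{2}}^{\lambda _{1}\mu }$.

\section{Characterization of polyspectra \label{S:poly}}

\subsection{Two general statements}

\noindent \textbf{Definition.} A function $H:(S^{2})^{k}\rightarrow
\mathbb{C}^{2L+1}$ has \textsl{type} $L$ if $H(gx)=D^{L}(g)H(x)$ for all $g$
and all $x$. By (\ref{D}), $Z_{L}$ has type $L$.

\begin{lemma}
\label{L:pole}Every function $F$ of type $L$ on $S^{2}$ is a constant multiple
of $Z_{L}$.
\end{lemma}

\begin{proof}
Since $R_{\alpha }$ fixes $N$, we have $F_{M}(N)=e^{-iM\alpha }F_{M}(N)$ for
all $\alpha $, so $F_{M}(N)=0$ for $M\neq 0$. The same holds for $Z_{L}$, and
$Z_{L0}(N)\neq 0$. Thus $F(N)=pZ_{L}(N)$ for some $p\in \mathbb{C}$. Applying
$D^{L}(g)$ gives $F(gN)=pZ_{L}(gN)$, and every point of $S^{2}$ is of the form
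$gN$.
\end{proof}

\begin{lemma}
\label{L:product}Given $k\geq 2$ and $l_{1},\dots ,l_{k}$, there are continuous
functions $H^{\lambda _{1}\dots \lambda _{k-1}}$ of type $\lambda _{k-1}$ on
$(S^{2})^{k}$ such that, for all $m_{1},\dots ,m_{k}$,
\begin{equation}
\prod_{i=1}^{k}Z_{l_{i}m_{i}}(x_{i})=\sum_{\lambda _{1},\dots ,\lambda
_{k-1}}\sum_{\mu }C_{l_{1}m_{1}\dots l_{k}m_{k}}^{\lambda _{1}\dots \lambda
_{k-1};\mu }\,H_{\mu }^{\lambda _{1}\dots \lambda _{k-1}}(x).  \label{product}
\end{equation}
\end{lemma}

\begin{proof}
If $H$ has type $L$, then by (\ref{CG}) the block $G^{\lambda }$ of the vector
$G(x,x')=C_{Ll}^{\ast }\big(H(x)\otimes Z_{l}(x')\big)$ has type $\lambda $.
Read entry by entry, the identity $H\otimes Z_{l}=C_{Ll}G$ says that
\begin{equation*}
H_{M}(x)Z_{lm}(x')=\sum_{\lambda ,\mu }C_{LMlm}^{\lambda \mu }\,G_{\mu
}^{\lambda }(x,x').
\end{equation*}
Start from $H=Z_{l_{1}}$ and use this rule to multiply successively by
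$Z_{l_{2}m_{2}},\dots ,Z_{l_{k}m_{k}}$. The coefficients that accumulate are
those of (\ref{conv}).
\end{proof}

\subsection{Reduced polyspectra of arbitrary order}

From now on $\lambda $ stands for a string $(\lambda _{1},\dots ,\lambda
_{n-3})$. For $n=3$ it is empty, and a sum over $\lambda $ has one term.

\begin{theorem}[Marinucci and Peccati]
\label{T:main}Let $T$ be strongly isotropic, with finite moments of order
$n\geq 3$. For all $l_{1},\dots ,l_{n}\geq 0$ there are arrays
$P_{l_{1}\dots l_{n}}(\lambda )$ and $P_{l_{1}\dots l_{n}}^{C}(\lambda )$,
indexed by the admissible strings $\lambda $, such that for all
$m_{1},\dots ,m_{n}$
\begin{align}
E\,a_{l_{1}m_{1}}\cdots a_{l_{n}m_{n}}& =(-1)^{m_{n}}\sum_{\lambda
}C_{l_{1}m_{1}\dots l_{n-1}m_{n-1}}^{\lambda ,l_{n};-m_{n}}\,P_{l_{1}\dots
l_{n}}(\lambda ),  \label{main1} \\
\mathrm{Cum}\{a_{l_{1}m_{1}},\dots ,a_{l_{n}m_{n}}\}& =(-1)^{m_{n}}
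\sum_{\lambda }C_{l_{1}m_{1}\dots l_{n-1}m_{n-1}}^{\lambda
,l_{n};-m_{n}}\,P_{l_{1}\dots l_{n}}^{C}(\lambda ),  \label{main2}
\end{align}
where the coefficients are the convolutions (\ref{conv}) with $k=n-1$.
\end{theorem}

\begin{proof}
Let $K$ be either function in (\ref{K}), and write its argument as $(x,y)$,
with $x\in (S^{2})^{n-1}$ and $y\in S^{2}$. Take the functions $H^{\lambda ,L}$
of Lemma \ref{L:product} with $k=n-1$, writing $L$ for $\lambda _{n-2}$, and
set
\begin{equation*}
F^{\lambda ,L}(y)=\int K(x,y)H^{\lambda ,L}(x)\,dx.
\end{equation*}
The substitution $x\mapsto gx$ and the invariance of $K$ give
\begin{equation*}
F^{\lambda ,L}(gy)=\int K(gx,gy)H^{\lambda ,L}(gx)\,dx=D^{L}(g)F^{\lambda
,L}(y).
\end{equation*}
By Lemma \ref{L:pole}, $F^{\lambda ,L}=p(\lambda ,L)Z_{L}$ for a constant
$p(\lambda ,L)$. Integrating (\ref{product}) against $K(x,y)\,dx$ therefore
yields
\begin{equation*}
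\int K(x,y)\prod_{i=1}^{n-1}Z_{l_{i}m_{i}}(x_{i})\,dx=\sum_{\lambda
,L,M}C_{l_{1}m_{1}\dots l_{n-1}m_{n-1}}^{\lambda ,L;M}\,p(\lambda
,L)\,Z_{LM}(y).
\end{equation*}
Multiply by $Z_{l_{n}m_{n}}(y)$ and integrate in $y$. The left side becomes the
moment or cumulant (\ref{Khat}). On the right, (\ref{orth}) keeps only
$L=l_{n}$ and $M=-m_{n}$, with the factor $(-1)^{m_{n}}$. This is
(\ref{main1}) or (\ref{main2}), the array being $p(\lambda ,l_{n})$ if
$(\lambda ,l_{n})$ is admissible and zero otherwise.
\end{proof}

\bigskip

\noindent \textbf{Example.} For $n=3$ the proof has a single coupling. It shows
that
\begin{equation*}
\sum_{m_{1},m_{2}}C_{l_{1}m_{1}l_{2}m_{2}}^{LM}\,E\big[
a_{l_{1}m_{1}}a_{l_{2}m_{2}}T(y)\big] =P_{l_{1}l_{2}L}\,\overline{Y_{LM}(y)},
\end{equation*}
and hence that $E\,a_{l_{1}m_{1}}a_{l_{2}m_{2}}a_{l_{3}m_{3}}=(-1)^{m_{3}}
C_{l_{1}m_{1}l_{2}m_{2}}^{l_{3},-m_{3}}P_{l_{1}l_{2}l_{3}}$.

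\section{Further issues \label{S:further}}

\subsection{Uniqueness and parity}

The statement of \cite[Theorem 12]{MP} does not say that the arrays are real,
but the remark following it and the end of its proof do. The argument given
there sets every $m_{i}$ equal to zero. This carries no information when, for
instance, $n=3$ and $l_{1}+l_{2}+l_{3}$ is odd, because then
$C_{l_{1}0l_{2}0}^{l_{3}0}=0$. The correct statement is the following
dichotomy, which is familiar in cosmology; see \cite{KS} and \cite{CS}. We keep
the convention that the arrays vanish when $(\lambda ,l_{n})$ is not
admissible, since those entries are multiplied by zero in Theorem
\ref{T:main}.

\begin{proposition}
\label{P:parity}The arrays $P_{l_{1}\dots l_{n}}$ and
$P_{l_{1}\dots l_{n}}^{C}$ are unique. They are real if
$s=l_{1}+\dots +l_{n}$ is even, and purely imaginary if $s$ is odd. If in
addition $T(-\,\cdot )$ has the same law as $T$, they vanish for odd $s$, and
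so are always real.
\end{proposition}

\begin{proof}
The convolutions (\ref{conv}), for admissible strings, are orthonormal as
functions of $(m_{1},\dots ,m_{k})$. Indeed, sum a product of two of them over
$(m_{1},m_{2})$, then over $(\mu _{1},m_{3})$, and so on, using each time that
the columns of a matrix $C_{ll'}$ are orthonormal. Taking $m_{n}=0$ in Theorem
\ref{T:main}, we find that either array equals
\begin{equation}
\sum_{m_{1},\dots ,m_{n-1}}C_{l_{1}m_{1}\dots l_{n-1}m_{n-1}}^{\lambda
,l_{n};0}\,\widehat{K}_{m_{1}\dots m_{n-1}0}  \label{inverse}
\end{equation}
for the corresponding $K$. This proves uniqueness.

Let $r=\mathrm{diag}(-1,1,-1)\in SO(3)$, so that $-r$ is the reflection
$\varphi \mapsto -\varphi $. Since $Y_{lm}(-x)=(-1)^{l}Y_{lm}(x)$, we have
\begin{equation*}
Z_{lm}(rx)=(-1)^{l}Z_{lm}(-rx)=(-1)^{l}\overline{Z_{lm}(x)}.
\end{equation*}
As $K$ is real and invariant, the substitution $x\mapsto rx$ in (\ref{Khat})
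gives $\widehat{K}=(-1)^{s}\overline{\widehat{K}}$. The coefficients in
(\ref{inverse}) are real, so the arrays satisfy the same relation. Finally, if
$K(-x)=K(x)$, the substitution $x\mapsto -x$ gives
$\widehat{K}=(-1)^{s}\widehat{K}$.
\end{proof}

\subsection{A field with imaginary bispectrum}

The odd case does occur. We rotate a fixed function at random, a device also
used in \cite[Section 5.3]{MP}.

\begin{proposition}
There is a bounded, centered, real and strongly isotropic field for which
$P_{234}=P_{234}^{C}$ is not real.
\end{proposition}

\begin{proof}
Let $V_{l}=\{u\in \mathbb{C}^{2l+1}:\overline{u_{m}}=(-1)^{m}u_{-m}\}$ be the
set of coefficient vectors of real harmonics of degree $l$. It spans
$\mathbb{C}^{2l+1}$ over $\mathbb{C}$. The trilinear form
\begin{equation*}
\beta (u,v,w)=\sum_{m_{1},m_{2},m_{3}}(-1)^{m_{3}}C_{2m_{1}3m_{2}}^{4,-m_{3}}
\,u_{m_{1}}v_{m_{2}}w_{m_{3}}
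\end{equation*}
is not zero, so $\beta (u,v,w)\neq 0$ for some $u\in V_{2}$, $v\in V_{3}$ and
$w\in V_{4}$. Let $f$ be the real function with these coefficients in degrees
$2,3,4$ and zero coefficients otherwise. Put $T(x)=f(\rho ^{-1}x)$, where
$\rho $ is uniformly distributed on $SO(3)$. This field is bounded, centered
and strongly isotropic. By (\ref{D}), its coefficient vectors in degrees
$2,3,4$ are $a_{2}=D^{2}(\rho )u$, $a_{3}=D^{3}(\rho )v$ and
$a_{4}=D^{4}(\rho )w$.

Let $B$ consist of the nine columns $(4,\mu )$ of $C_{23}$. Whenever the third
argument lies in $V_{4}$, as $w$ and $a_{4}$ do, we can write
$\beta (u,v,w)=w^{\ast }B^{\ast }(u\otimes v)$. By (\ref{CG}),
$B^{\ast }(D^{2}\otimes D^{3})=D^{4}B^{\ast }$, and $D^{4}$ is unitary. Hence
$\beta (a_{2},a_{3},a_{4})=\beta (u,v,w)$ for every $\rho $. Taking
expectations and using (\ref{main1}), we get
\begin{equation*}
9P_{234}=\beta (u,v,w)\neq 0.
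\end{equation*}
Since $2+3+4$ is odd, $P_{234}$ is purely imaginary by Proposition
\ref{P:parity}. It equals $P_{234}^{C}$ because $T$ is centered.
\end{proof}

\end{document}
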